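# Poisson generators for adjoint quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all compact connected Lie groups for which the real coordinate ring of the adjoint quotient is generated, as a Poisson algebra, by the real and imaginary parts of the characters. They are the groups whose commutator subgroup is a direct product of special unitary groups and copies of SO(3). This settles the cases $E_6,E_7,E_8$ left open by Huebschmann and corrects his theorem for $\mathrm{Sp}(n)$, $\mathrm{SO}(2n+1)$ and $G_2$. For all classical groups, including the spin groups, and for $G_2$, we obtain Poisson generators by adjoining at most three explicit functions, and we show that the characters alone suffice in the smooth category.

## Introduction

Let $K$ be a compact connected Lie group with a bi-invariant metric, a maximal torus $T$ and Weyl group $W$, and write $H=T^{\mathbb C}$. Symplectic reduction of $\mathrm T^*K\cong K^{\mathbb C}$ at zero momentum, for the conjugation action, produces the *adjoint quotient* $N=H/W$. Its complex coordinate ring is spanned by the characters. Its real coordinate ring $\mathbb R[N]=\mathbb R[H]^W$ carries the reduced Poisson bracket, and is in general larger than the ring generated by the real and imaginary parts of the characters. It is natural to ask whether Poisson brackets supply the missing functions.

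The main theorem of Huebschmann [5] asserts that they do for $\mathrm U(n)$, $\mathrm{SU}(n)$, $\mathrm{Sp}(n)$, $\mathrm{SO}(2n+1)$ and $G_2$. That paper reports a negative answer for spin groups, $\mathrm{SO}(2n)$ and $F_4$, and leaves $E_6,E_7,E_8$ open. We answer the question for every $K$ and every metric. Let $K'$ denote the commutator subgroup.

**Theorem 1.** *The real and imaginary parts of the characters generate $\mathbb R[N]$ as a Poisson algebra if and only if $K'$ is a direct product of groups each of which is a special unitary group or $\mathrm{SO}(3)$.*

Any generating set of the representation ring may be used here. For simply connected $K$ the fundamental characters will do; for $\mathrm U(n)$ one includes $\det^{-1}$.

Thus the answer is negative for $E_6,E_7,E_8$. It is also negative for $G_2$, and for $\mathrm{Sp}(n)$ and $\mathrm{SO}(2n+1)$ with $n\ge2$, contrary to [5]. These three cases are deduced there by restricting functions from a unitary group, but restriction does not preserve Poisson brackets. A short counterexample is given in (2.1).

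The statement can be repaired and extended. For a unitary representation $\pi$ of $K$, define the *norm function* $\nu_\pi\in\mathbb R[N]$ by
$$\nu_\pi(h)=\operatorname{tr}\big(\pi(h)\pi(h)^*\big),\qquad h\in H .$$
Let $h\mapsto\bar h$ be the conjugation of $H$ which conjugates the values of all weights. Then $\nu_\pi(h)=\chi_\pi(h\bar h)$.

**Theorem 2.** (a) *Suppose that $K'$ is a direct product of simple groups from the list $\mathrm{SU}(n)$, $\mathrm{Sp}(n)$, $\mathrm{SO}(n)$, $\mathrm{Spin}(n)$, $G_2$. Then the real and imaginary parts of the characters, together with the norm functions, generate $\mathbb R[N]$ as a Poisson algebra. When $K$ is itself in the list, the norm functions of the following representations suffice.*

| $K$ | representations |
|---|---|
| $\mathrm{SU}(n)$ | none |
| $\mathrm{Sp}(n)$, $\mathrm{SO}(n)$, $G_2$ | the defining representation |
| $\mathrm{Spin}(2n+1)$ | the vector and the spin representation |
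| $\mathrm{Spin}(2n)$ | the vector and the two half-spin representations |

(b) *Suppose that $K$ has a simple factor of type $F_4$, $E_6$, $E_7$ or $E_8$. Then even the real and imaginary parts of all the functions $h\mapsto\chi(h^a\bar h^b)$, with $\chi$ a character and $a,b\in\mathbb Z$, generate a proper Poisson subalgebra of $\mathbb R[N]$.*

For simply connected $K'$ the two parts exhaust all cases. For the groups in (a), the conclusion of [5] holds once polynomials are replaced by smooth functions. Write $C^\infty(N)=C^\infty(H)^W$.

**Theorem 3.** *For $K$ as in Theorem 2(a), there are finitely many Poisson polynomials in the real and imaginary parts of the characters such that every element of $C^\infty(N)$ is a smooth function of them. This fails when $K$ has a simple factor of type $F_4$ or $E_8$.*

We do not decide this smooth variant for $E_6$ and $E_7$.

The linear analogue of the problem, with $H$ replaced by its Lie algebra, goes back to Wallach [11], who proved Poisson generation for the classical Weyl groups and noted its failure for $F_4$. Hunziker [6] extended the linear invariant theory to several vectors and treated the dihedral groups; see also [1] for generators of the linear invariant rings. The complexification of $\mathbb R[N]$ is the ring studied by Sikora [9] in connection with character varieties of the two-torus. For the classical matrix groups he gives ring generators and the bracket formulas used in Section 3. The quantized form of the bracket in (3.2) is the defining relation of the Kauffman skein algebra of the torus [7]. We prove what we need from these works.

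Section 1 complexifies the problem. Sections 2 and 3 prove Theorem 1 and the classical cases of Theorem 2. Section 4 studies the Poisson algebra locally, Section 5 completes the proof of Theorem 2, and Section 6 proves Theorem 3.

## 1. The adjoint quotient and its Poisson algebra

Let $V$ be the Lie algebra of $H$. The metric induces a complex bilinear form $(\cdot,\cdot)$ on $V$, which we take positive definite on $i\mathfrak t$. Holomorphic functions on $H$ Poisson commute, and for weights $\lambda,\mu$ we have
$$\tfrac i2\{e^\lambda,\overline{e^\mu}\}=(\lambda,\mu)\,e^\lambda\overline{e^\mu},$$
cf. [5, (2.1.6)]. From now on the factor $\frac i2$ is absorbed into the bracket.

The embedding $h\mapsto(h,\bar h)$ identifies $\mathbb R[H]\otimes\mathbb C$ with $\mathbb C[H\times H]$. Hence
$$B:=\mathbb R[N]\otimes\mathbb C=\mathbb C[H\times H]^W .$$
Around a point $(s,t)$ of $H\times H$ we use the coordinates $(s\exp x,t\exp y)$, with $x,y\in V$. In these coordinates
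$$\{f,g\}=(\nabla_xf,\nabla_yg)-(\nabla_yf,\nabla_xg).$$

Let $R=\mathbb C[H]^W$, the span of the characters. Let $R_{a,b}\subseteq B$ consist of the functions $(s,t)\mapsto\chi(s^at^b)$ with $\chi\in R$. We consider three unital Poisson subalgebras of $B$:

- $A$, generated by $R_{1,0}$ and $R_{0,1}$;
- $A^+$, generated by $A$ and $R_{1,1}$;
- $A^\infty$, generated by all the $R_{a,b}$.

They are the complexifications of the real Poisson algebras in Theorems 1, 2(a) and 2(b). So we must decide when they equal $B$.

**Lemma 1.1.** *The equality $A=B$ holds for $K$ if and only if it holds for $K'$. It holds for a direct product of semisimple groups if and only if it holds for each factor. The same is true of $A^+=B$.*

*Proof.* The center and the simple ideals of the Lie algebra of $K$ are mutually orthogonal. For a direct product of semisimple groups, $B$, $R_{a,b}$, $A$ and $A^+$ are therefore tensor products. This gives the second assertion.

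Let $Z$ be the identity component of the center and $F=K'\cap Z$, so that $K=(K'\times Z)/F$. The algebra $B(K')$ is graded by the characters of $F\times F$. Call a homogeneous $b\in B(K')$ and a character $m$ of $Z^{\mathbb C}\times Z^{\mathbb C}$ *matched* if they have the same weight under $F\times F$. Every homogeneous $b$ has a match, and the matched products $b\otimes m$ span $B(K)$. Since $A(K)\subseteq A(K')\otimes B(Z)$, equality for $K$ implies equality for $K'$.

Conversely, let $D$ be the span of the homogeneous $b$ such that $b\otimes m\in A(K)$ for one matched $m$. This then holds for all matched $m$, because the characters $m$ of weight zero lie in $A(K)$. As $\{m,m'\}\in\mathbb C\,mm'$, the space $D$ is a Poisson subalgebra. It contains the generators of $A(K')$. Thus $A(K')=B(K')$ implies $A(K)=B(K)$. The same argument applies to $A^+$. ∎

For a simple group the metric is unique up to a factor, which does not affect generation. We normalize it as convenient.

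## 2. Points which the characters do not separate

### (2.1) An example

Let $K=\mathrm{Sp}(2)$, so that $H=(\mathbb C^*)^2$, and let $s=(1,-1)$. The element $-1\in W$ fixes both $(s,s)$ and $(s,-s)$. Hence every $f\in B$ has zero differential at these two points, and all Poisson brackets vanish there. Since $s$ and $-s$ are $W$-conjugate, the functions in $R_{1,0}$ and $R_{0,1}$ take equal values at the two points. Therefore so does every element of $A$.

The norm function of the defining representation $\pi$ is $(s,t)\mapsto\chi_\pi(st)$. It takes the values $4$ and $-4$ at these points, so it does not belong to $A$.

The general mechanism is the following.

**Lemma 2.1.** *Let $\sigma,w\in W$ and $s\in H$. Suppose that $\sigma$ fixes $s$ and $ws$, and that $w$ fixes $V^\sigma$ pointwise. If $A=B$, then $ws=s$.*

*Proof.* For $t=s$ and for $t=ws$ put
$$(\rho_tf)(x,y)=f(s\exp x,t\exp y),\qquad f\in B,\quad x,y\in V^\sigma .$$
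The points on the right are fixed by $\sigma$, so $\nabla_xf$ and $\nabla_yf$ lie in $V^\sigma$ there. The form is nondegenerate on $V^\sigma$. Hence $\rho_t$ is a Poisson homomorphism to the functions on $V^\sigma\times V^\sigma$.

The maps $\rho_s$ and $\rho_{ws}$ agree on $R_{1,0}$. They agree on $R_{0,1}$ because $(ws)\exp y=w(s\exp y)$. So they agree on $A$. If $A=B$, it follows that $(s,s)$ and $(s,ws)$ lie in one $W$-orbit, and this forces $ws=s$. ∎

### (2.2) Groups with a factor not of type A

The Dynkin diagram of such a group contains a subdiagram of type $B_2$, $G_2$ or $D_4$. Let $W_1$ be its Weyl group, let $T_1\subseteq T$ be the subtorus spanned by its coroots, and let $Y_1$ be the unit lattice of $T_1$. The longest element $\sigma$ of $W_1$ inverts $T_1$, and $W_1$ fixes $V^\sigma$ pointwise.

Choose $w\in W_1$ of order greater than two. By Minkowski's lemma, an integer matrix of finite order which is congruent to the identity modulo $2$ has order at most two. So $w$ acts nontrivially on $Y_1/2Y_1$, that is, it moves some $s\in T_1$ with $s^2=1$. Both $s$ and $ws$ are fixed by $\sigma$. Lemma 2.1 gives $A\ne B$.

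### (2.3) Groups all of whose factors are of type A

Suppose that $A=B$. By Lemma 1.1 we may assume that $K=\big(\prod_i\mathrm{SU}(n_i)\big)/F$ with $F$ central. Let $f=(f_i)\in F$, where the scalar $f_i$ has order $d_i$.

Divide the coordinates of $\mathbb C^{n_i}$ into $n_i/d_i$ blocks, each indexed by $\mathbb Z/d_i$. Let $\tilde s$ be the diagonal element with entry $\zeta_if_i^{\,j}$ in position $j$ of every block of the $i$-th factor. The scalar $\zeta_i$ is chosen to make the determinant $1$. Let $\sigma$ shift all blocks cyclically, so that $\sigma\tilde s=f\tilde s$. Then $\sigma$ fixes the image $s$ of $\tilde s$ in $K$, and $V^\sigma$ consists of the vectors which are constant on blocks.

If a permutation $w$ preserves each block and normalizes $\langle\sigma\rangle$, then Lemma 2.1 applies and gives
$$(w\tilde s)\,\tilde s^{-1}\in F .$$

First let $w$ be $j\mapsto-j$ on every block. The entries of $(w\tilde s)\tilde s^{-1}$ are the numbers $f_i^{-2j}$. Since this element is central, $f_i^2=1$ for all $i$.

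Next suppose that $f_i=-1$, and let $w$ be the transposition of a single block of the $i$-th factor. Then $(w\tilde s)\tilde s^{-1}$ has entries $-1,-1$ in that block and $1$ elsewhere. Hence $n_i=2$, and $F$ contains the center of the $i$-th factor.

It follows that $F$ is the product of the centers of some of the factors $\mathrm{SU}(2)$. This proves the necessity in Theorem 1.

## 3. Classical groups

Let $X=(\mathbb C^*)^2$. For $u=(a,b)$ write $e_u(z,w)=z^aw^b$, with the bracket $\{e_u,e_v\}=\det(u,v)\,e_{u+v}$. For a vector space $M$, let $S^nM=(M^{\otimes n})^{S_n}$. An operator on $M$ acts on $S^nM$ as the sum of its actions on the $n$ factors.

**Lemma 3.1.** *Let $m_0\in M$, and let $\mathfrak g\subseteq\operatorname{End}M$ be a subspace with $M=\mathbb Cm_0+\mathfrak gm_0$. Then a $\mathfrak g$-stable subspace of $S^nM$ which contains $m_0^{\otimes n}$ is all of $S^nM$.*

*Proof.* Let $U_r$ be the span of the symmetrized products $m_1\cdots m_rm_0^{n-r}$. For $r<n$ and $\xi\in\mathfrak g$,
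$$\xi(m_1\cdots m_rm_0^{n-r})\equiv(n-r)\,(\xi m_0)\,m_1\cdots m_rm_0^{n-r-1}\pmod{U_r}.$$
By induction the subspace contains $U_n=S^nM$. ∎

For a commutative algebra $M$, take $m_0=1$ and let $\mathfrak g$ consist of the multiplications. We recover the classical fact that the algebra $S^nM$ is generated by the power sums $p(f)=\sum_j1\otimes\dots\otimes f\otimes\dots\otimes1$, with $f$ in the $j$-th place.

### (3.1) $K=\mathrm{SU}(n)$

This case is due to Huebschmann [5]. The algebra $B$ is a quotient of $S^n\mathbb C[X]$, so it is generated by the functions $\tau_u=p(e_u)$. The weights of the defining representation have inner products $\delta_{jk}-\frac1n$. Hence
$$\{\tau_{(a,0)},\tau_{(0,b)}\}=ab\big(\tau_{(a,b)}-\tfrac1n\tau_{(a,0)}\tau_{(0,b)}\big),$$
and $A=B$.

### (3.2) $K=\mathrm{Sp}(n)$ and $K=\mathrm{SO}(2n+1)$

Here $H\times H=X^n$ and $B=S^nC$, where $C$ is the span of the functions $c_u=e_u+e_{-u}$, $u\in\mathbb Z^2$. So $B$ is generated by the functions $\gamma_u=p(c_u)=\gamma_{-u}$. They satisfy
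$$\{\gamma_u,\gamma_v\}=\det(u,v)\,(\gamma_{u+v}-\gamma_{v-u}).$$
Up to an additive constant, $\gamma_{(1,1)}$ is the norm function of the defining representation.

Let $D$ be the Poisson algebra generated by $A$ and $\gamma_{(1,1)}$. It contains all $\gamma_{(a,0)}$ and $\gamma_{(0,b)}$. Starting from $\gamma_{(1,0)}$ and $\gamma_{(1,1)}$, the identity
$$\{\gamma_{(0,1)},\gamma_{(1,b)}\}=\gamma_{(1,b-1)}-\gamma_{(1,b+1)}$$
shows that $D$ contains every $\gamma_{(1,b)}$. For $b\ne0$, starting from $\gamma_{(0,b)}$ and $\gamma_{(1,b)}$, the identity
$$\{\gamma_{(1,0)},\gamma_{(a,b)}\}=b\,(\gamma_{(a+1,b)}-\gamma_{(a-1,b)})$$
shows that $D$ contains every $\gamma_{(a,b)}$. Thus $D=S^nC=B$.

For $n=1$ we have $2\gamma_{(1,1)}=\gamma_{(1,0)}\gamma_{(0,1)}+\{\gamma_{(1,0)},\gamma_{(0,1)}\}$. So $A=B$ for $\mathrm{SO}(3)$. With (3.1) and Lemma 1.1, this completes the proof of Theorem 1. ∎

### (3.3) $K=\mathrm{SO}(2n)$, $\mathrm{Spin}(2n+1)$ and $\mathrm{Spin}(2n)$

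For $\epsilon\in\{0,\frac12\}^2$, let $M_\epsilon^\pm$ be the span of the functions $m_u=e_u\pm e_{-u}$ with $u\in\epsilon+\mathbb Z^2$. Thus $M_0^+=C$. The weight lattice of a spin group is $\mathbb Z^n\cup(\frac12+\mathbb Z)^n$. Taking invariants first under the sign changes and then under $S_n$ gives
$$B=\begin{cases}S^nM_0^+\oplus S^nM_0^-&\text{for }\mathrm{SO}(2n),\\[2pt]
\bigoplus_\epsilon S^nM_\epsilon^+&\text{for }\mathrm{Spin}(2n+1),\\[2pt]
\bigoplus_\epsilon\,(S^nM_\epsilon^+\oplus S^nM_\epsilon^-)&\text{for }\mathrm{Spin}(2n).\end{cases}$$

Let $D$ be the Poisson algebra generated by $A$ and the norm functions listed in Theorem 2. The computation in (3.2) shows that $S^nC\subseteq D$. Let $S^nM$, with $M=M^\pm_\epsilon$, be any other summand. Put $v=\epsilon$ if $\epsilon\ne0$, and $v=(1,0)$ if $M=M_0^-$.

We claim that $M=Cm_v+\{C,m_v\}$. For $u\in\mathbb Z^2$,
$$c_um_v=m_{v+u}+m_{v-u},\qquad\{c_u,m_v\}=\det(u,v)\,(m_{v+u}-m_{v-u}).$$
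This accounts for $m_{v+u}$ when $\det(u,v)\neq0$. Otherwise $v+u=kv$ with $k\in\mathbb Z$, and $k$ is odd if $\epsilon\ne0$. The quotient $m_{kv}/m_v$ is then a Laurent polynomial in $e_{2v}$ (in $e_v$ if $\epsilon=0$) which is invariant under inversion. So it lies in $C$, and the claim follows.

For $f\in C$, multiplication by $p(f)$ and the bracket with $p(f)$ are the operators on $S^nM$ induced by $m\mapsto fm$ and $m\mapsto\{f,m\}$. By Lemma 3.1 it therefore suffices to show that $m_v^{\otimes n}\in D$.

If $v$ lies on a coordinate axis, this function belongs to $R_{1,0}$ or $R_{0,1}$. If $v=(\frac12,\frac12)$, it equals
$$\prod_{j=1}^n\big((z_jw_j)^{1/2}\pm(z_jw_j)^{-1/2}\big).$$
This is the norm function of the spin representation, or the sum or difference of the norm functions of the half-spin representations. Thus $D=B$. The argument also covers $\mathrm{SO}(4)$ with its standard metric.

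## 4. The local structure

Let $p=(s,t)\in H\times H$ have stabilizer $\Gamma=W_s\cap W_t$. Taylor expansion at $p$ embeds $B$ in $\mathbb C[[x,y]]^\Gamma$, the completed local ring of the quotient. We give power series the $(x,y)$-adic topology, for which the bracket is continuous.

Interpolating jets along an orbit and averaging over $W$ shows that $B$ is dense in $\mathbb C[[x,y]]^\Gamma$. In the same way $R_{1,0}$ is dense in $\mathbb C[[x]]^{W_s}$, and $R_{0,1}$ is dense in $\mathbb C[[y]]^{W_t}$.

**Lemma 4.1.** *Let $A\subseteq D\subseteq B$ be a subalgebra. Then $D$ is finitely generated and $B$ is finite over $D$. If $D$ separates the $W$-orbits in $H\times H$ and is dense in $\mathbb C[[x,y]]^\Gamma$ at every point, then $D=B$.*

*Proof.* The algebra $B$ is finite over the finitely generated algebra $R_{1,0}\otimes R_{0,1}\subseteq D$. This gives the first assertion. Under the stated hypotheses, the finite morphism $\operatorname{Spec}B\to\operatorname{Spec}D$ is injective on closed points and on Zariski tangent spaces. It is therefore a closed immersion. ∎

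Let $P_p$ be the Poisson algebra of polynomials generated by $\mathbb C[x]^{W_s}$ and $\mathbb C[y]^{W_t}$. It is spanned by homogeneous elements.

**Lemma 4.2.** *The algebras $A$ and $P_p$ have the same closure in $\mathbb C[[x,y]]$. The algebra $P_p$ is stable under the action of $\mathrm{SL}_2(\mathbb C)$ on the pair $(x,y)$. In particular it contains $g(ax+by)$ for all $a,b\in\mathbb C$ and every polynomial $g$ invariant under $W_s$ or under $W_t$.*

*Proof.* The first assertion follows from the density statements above. For the second, $P_p$ contains the quadratic forms $(x,x)$ and $(y,y)$. Their Hamiltonian vector fields generate the action of $\mathfrak{sl}_2$. ∎

**Lemma 4.3.** *If $A$ does not separate $(s,t)$ from $(s,t')$, then $t'=wt$ for some $w\in W$ which fixes $V^{W_s}$ pointwise.*

*Proof.* Let $v\in V^{W_s}$. By density there is $f\in R_{1,0}$ whose gradient at $s$ is $v$. On $\{s\}\times H$, the operator $\{f,\cdot\}$ is differentiation along $v$. Applying its powers to $R_{0,1}$, we find that $\chi(t\exp v)=\chi(t'\exp v)$ for all $\chi\in R$.

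So $V^{W_s}$ is the union of the finitely many analytic subsets $\{v:w(t\exp v)=t'\exp v\}$, $w\in W$. One of them is the whole space, and the corresponding $w$ has the required properties. ∎

As a by-product we obtain a statement valid for every $K$. It is the counterpart of a known property of polarizations [4].

**Corollary 4.4.** *The algebra $B$ is the integral closure of $A$ in its field of fractions.*

*Proof.* If $W_s=1$, Lemma 4.3 shows that $A$ separates the orbit of $(s,t)$ from all other orbits. Hence the finite morphism $\operatorname{Spec}B\to\operatorname{Spec}A$ is birational. Finally, $B$ is normal. ∎

## 5. Exceptional groups

### (5.1) $K=G_2$

We need a known fact about dihedral groups [6].

**Lemma 5.1.** *Let $\Gamma\subset\mathrm O(2)$ be a finite group containing a reflection. Then $\mathbb C[x,y]^\Gamma$ is generated by the polynomials $g(ax+by)$ with $g$ invariant.*

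*Proof.* Choose coordinates with $(x,x)=x_+x_-$, and put $\delta=x_+y_--x_-y_+$. Modulo the ideal generated by $(x,x)$, $(x,y)$ and $(y,y)$, a monomial involving both signs is a scalar multiple of $\delta$. So, as a module over the algebra generated by these three forms, $\mathbb C[x,y]$ is generated by $\delta$ and the powers $(ax_\pm+by_\pm)^k$. Average over $\Gamma$, and note that the average of $\delta$ is zero. ∎

Realize $H$ as $\{z\in(\mathbb C^*)^3:z_1z_2z_3=1\}$. Then $W=S_3\times\{\pm1\}$, where $-1$ acts by inversion. The roots are $z_j^{\pm1}$ and $z_j/z_k$, and the defining character is $\chi=1+\sum_j(z_j+z_j^{-1})$. Let $D$ be the Poisson algebra generated by $A$ and $\nu(s,t)=\chi(st)$. We verify the hypotheses of Lemma 4.1.

Since $G_2$ is simply connected, $W_s$ is generated by the reflections in the roots which are trivial on $s$ [10]. Hence $W_s$ is trivial or generated by one reflection, except at six *special* points:

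- the identity, where $W_s=W$;
- the three elements of order two, where $W_s\cong(\mathbb Z/2)^2$;
- the two scalars of order three, where $W_s=S_3$.

*Separation.* Suppose that $D$ does not separate $(s,t)$ from $(s',t')$. Then $s'\in Ws$ and $t'\in Wt$.

If $s$ is not special, we may take $s'=s$. The pointwise stabilizer of $V^{W_s}$ is $W_s$, so the two points are conjugate by Lemma 4.3. The same holds if $t$ is not special.

If both are special, then $Ws\times Wt$ is a single orbit unless $s$ and $t$ both have order two or both have order three. In those cases there are two orbits, according to whether the product of the two components is $1$ or not. The function $\nu$ equals $7$ on the first, and $-1$ or $-2$ on the second. So $D$ separates orbits.

*Density.* Up to interchanging $s$ and $t$, there are four cases.

(i) $W_s\subseteq W_t$. Then $\Gamma=W_s$ is trivial or contains a reflection. Lemmas 4.2 and 5.1 give $P_p=\mathbb C[x,y]^\Gamma$.

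(ii) $W_s$ has order two and $\Gamma=1$. Choose orthonormal coordinates in which $W_s$ changes the sign of $x_2$. Then $P_p$ contains $x_1$, $y_1$ and $\mathbb C[x]^{W_t}$. It is stable under $\partial/\partial x_1$, hence under translation of $x$ by $v=(1,0)$.

The stabilizer of $v$ in $W_t$ is trivial, so some $g\in\mathbb C[x]^{W_t}$ has $(\partial g/\partial x_2)(v)\ne0$. The linear part of $g(x+v)$ then shows that $x_2\in P_p$. By Lemma 4.2, $P_p=\mathbb C[x,y]$.

(iii) $s$ and $t$ are distinct elements of order two. Then $\Gamma=\{\pm1\}$. The quadratic forms invariant under $W_s$ and under $W_t$ constitute two distinct planes in the three-dimensional space of all quadratic forms on $V$. So $P_p$ contains all quadratic forms in $x$ and all quadratic forms in $y$. Their brackets give the products $x_jy_k$. Thus $P_p=\mathbb C[x,y]^\Gamma$.

(iv) $s=(1,-1,-1)$ and $t$ is a scalar of order three. Choose orthonormal coordinates in which $W_s$ consists of all sign changes and $\Gamma$ changes the sign of $x_2$. Then $P_p$ contains $x_j^2$, $x_jy_j$ and $y_j^2$ for $j=1,2$.

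At $z=st$ the numbers $z_j-z_j^{-1}$ are not all equal, so $d\chi\ne0$ there. Hence the linear term of $\nu$ is $\kappa(x_1+y_1)$ with $\kappa\ne0$. Taking brackets of $\nu$ with $x_1^2$ and $y_1^2$, we see that the closure of $D$ contains series with lowest terms $x_1$ and $y_1$. Since $x_1,y_1,x_2^2,x_2y_2,y_2^2$ generate $\mathbb C[x,y]^\Gamma$, the algebra $D$ is dense.

Thus $D=B$. With Section 3 and Lemma 1.1, this proves Theorem 2(a). ∎

### (5.2) Types $F_4$, $E_6$, $E_7$, $E_8$

The obstruction is the trace of the linearized Hamiltonian vector field on an eigenspace of a symmetry of order three.

**Lemma 5.2.** *If the stabilizer $\Gamma$ of some point of $H\times H$ has a central element $\sigma$ of order three, then $A^\infty\ne B$.*

*Proof.* Let $V=V^0\oplus V^+\oplus V^-$ be the decomposition into eigenspaces of $\sigma$, where $\sigma$ is trivial on $V^0$. The spaces $V^\pm$ are nonzero, isotropic and dual to each other. Choose dual coordinates on them, and put $\xi=(x^+,y^+)$ and $\eta=(y^-,-x^-)$. Then $\{\xi_j,\eta_k\}=\delta_{jk}$, the $\xi_j$ commute with each other, and so do the $\eta_k$.

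Expand a $\sigma$-invariant power series by its degree in $\xi,\eta$. There is no term of degree one, so
$$f=f_0+f_2+f_3+\cdots,\qquad f_2=\sum_{j,k}M_{jk}\,\xi_j\eta_k .$$
Here $f_0$ and the $M_{jk}$ are series in $x^0,y^0$. Put $\theta(f)=\operatorname{tr}M$.

The bracket in the variables $\xi,\eta$ of two such bilinear forms is given, up to sign, by the commutator of their matrices. This has trace zero. Therefore
$$\theta(fg)=f_0\,\theta(g)+\theta(f)\,g_0,\qquad\theta(\{f,g\})=\{f_0,\theta(g)\}+\{\theta(f),g_0\}.$$
So $\ker\theta$ is a closed Poisson subalgebra.

An element $f$ of $R_{a,b}$ is a series in $ax+by$. Hence
$$f_2=\sum_{j,k}C_{jk}\,(ax_j^++by_j^+)(ax_k^-+by_k^-),$$
and $\theta(f)=(ab-ba)\operatorname{tr}C=0$. Thus $A^\infty\subseteq\ker\theta$.

On the other hand, $\sum_jx_j^+y_j^-$ is $\Gamma$-invariant because $\sigma$ is central, and $\theta$ takes the value $\dim V^+\neq0$ on it. Since $B$ is dense in $\mathbb C[[x,y]]^\Gamma$, it is not contained in $\ker\theta$. ∎

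Points of this kind are familiar from the theory of commuting triples [2]. To construct one we may assume that $K$ is simple. Indeed, the Weyl groups of the other factors fix the maximal torus of a simple normal subgroup pointwise, so they only contribute a direct factor to $\Gamma$.

Let $Y$ be the unit lattice of $T$. We use the standard facts on alcoves in [3]. For $s\in T$, let $\Phi_s$ be the system of roots trivial on $s$, and let $L_s$ be its coroot lattice. We first choose $s$ such that $W_s$ is the Weyl group of $\Phi_s$ and $Y/L_s$ has order $3$ or $6$.

For the adjoint group of type $E_6$, take $s=1$.

In the remaining cases, consider the relation $\sum_in_i\alpha_i^\vee=0$, with $n_0=1$, among the coroots of the extended Dynkin diagram. In each of the four types some $n_i$ equals $3$. Let $s$ be the exponential of the corresponding vertex of the fundamental alcove. The other nodes form a basis of $\Phi_s$, so $L_s$ has index $3$ in the coroot lattice of $K$.

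If $K$ is simply connected, $W_s$ is the Weyl group of $\Phi_s$. This also holds for the adjoint group of type $E_7$, because the nontrivial symmetry of the alcove interchanges the two vertices with $n_i=3$. The order of $Y/L_s$ is $3$ in the first case and $6$ in the second.

The group $Y\rtimes W_s$ permutes the alcoves of $\Phi_s$, and its normal subgroup $L_s\rtimes W_s$ permutes them simply transitively. So the stabilizer of an alcove is isomorphic to $Y/L_s$. It is also the stabilizer of the barycenter $\beta$ of that alcove. For $t=\exp\beta$ we obtain $W_s\cap W_t\cong Y/L_s$, a cyclic group of order $3$ or $6$. Lemma 5.2 now proves Theorem 2(b). ∎

## 6. The smooth Poisson structure

### (6.1) The groups of Theorem 2(a)

At a real point $p=(h,\bar h)$ we have $W_h=W_{\bar h}=\Gamma$. An element of $R_{1,1}$ expands at $p$ as a $\Gamma$-invariant series in $x+y$. By Lemma 4.2 it lies in the closure of $A$. Hence this closure contains $A^+=B$. For the maximal ideal $\mathfrak m$ of $p$ in $B$ it follows that
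$$\mathfrak m=(A\cap\mathfrak m)+\mathfrak m^2 .$$

Let $f=(f_1,\dots,f_k)$ be real generators of the algebra $A$, which exist by Lemma 4.1. Let $b=(b_1,\dots,b_l)$ generate $\mathbb R[N]$. Subtract constants so that $f$ and $b$ vanish at $p$. The last equation, after taking real parts, gives an identity
$$b-q(b)=\ell(f).$$
Here $\ell$ is linear and $q$ is a polynomial map without terms of degree less than two. By the inverse function theorem, $b$ is a smooth function of $f$ on a neighborhood of $p$ in $N$.

By Schwarz's theorem [8], in the form given in [5, (2.2.4)], every element of $C^\infty(N)$ is a smooth function of $b$. So it is locally a smooth function of $f$.

The characters embed $N$ as a closed subset of an affine space. Hence $f\colon N\to\mathbb R^k$ is injective and proper, and so is a homeomorphism onto a closed subset. A partition of unity on $\mathbb R^k$ now proves the first assertion of Theorem 3.

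### (6.2) Types $F_4$ and $E_8$

Suppose that the conclusion of Theorem 3 holds for $K$. Taylor expansion at $p=(1,1)$ and Lemma 4.2 give $P_p=\mathbb C[x,y]^W$. Both sides are tensor products over the simple factors and the center. It therefore suffices to refute this equality for $W$ of type $F_4$ and $E_8$.

The first three degrees of $W$ are $2,d',d$, where $(d',d)=(6,8)$ for $F_4$ and $(d',d)=(8,12)$ for $E_8$. Let $Q$ be the algebra generated by $(x,x)$, $(x,y)$ and $(y,y)$, with homogeneous parts $Q_j$. Let $U_j$ be the span of the polarizations of the basic invariant of degree $j$. It is an irreducible $\mathrm{SL}_2$-module of highest weight $j$.

Brackets with $Q_2$ preserve each $U_j$. Brackets among polarizations of degree at least $d'$ have degree at least $2d'-2>d$. So the part of $P_p$ of degree $d$ is
$$Q_d+Q_{d-d'}U_{d'}+U_d .$$
Since $d-d'<d'$, the last two summands contain no nonzero $\mathrm{SL}_2$-invariant. The $\mathrm{SL}_2$-invariants in $Q$ are polynomials in $(x,x)(y,y)-(x,y)^2$. It thus suffices to exhibit a $(W\times\mathrm{SL}_2)$-invariant $\Psi$ of degree $d$ which is not constant on real orthonormal pairs.

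*Type $F_4$.* Realize $W$ on the quaternions, generated by the reflections $x\mapsto-a\bar xa$ with $a$ in the binary octahedral group. Conjugation by such an $a$ permutes $\pm i,\pm j,\pm k$. Hence
$$\Psi(x,y)=\sum_{e=i,j,k}\big((ex,y)^4+(xe,y)^4\big)$$
is invariant. Its values at $(1,i)$ and $(1,(i+j)/\sqrt2)$ are $2$ and $1$.

*Type $E_8$.* Let the roots have squared length $2$, and put
$$\Psi(x,y)=\sum_{\alpha,\beta\text{ roots}}(\alpha,\beta)^2\big((\alpha,x)(\beta,y)-(\alpha,y)(\beta,x)\big)^6 .$$
Let $x,y$ be an orthonormal basis of a plane $\Pi$ spanned by a subsystem of type $A_2$ or $2A_1$. Let $n_\lambda$ be the number of roots whose orthogonal projection to $\Pi$ is $\lambda$.

The roots orthogonal to $\Pi$ form a system of type $E_6$ or $D_6$, whose Weyl group acts irreducibly on $\Pi^\perp$. Consequently, on each fiber of the projection, the components in $\Pi^\perp$ have sum zero and scalar second moment. This gives
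$$\Psi(x,y)=\sum_{\lambda,\mu}n_\lambda n_\mu\Big((\lambda,\mu)^2+\tfrac16(2-|\lambda|^2)(2-|\mu|^2)\Big)\det(\lambda,\mu)^6 .$$

For $A_2$, the nonzero projections form two hexagons at an angle of $30^\circ$, with $(|\lambda|^2,n_\lambda)=(2,1)$ and $(\frac23,27)$. The long, mixed and short pairs contribute $648$, $48$ and $264$. The total is $960$.

For $2A_1$, the nonzero projections form three squares. Those with $(|\lambda|^2,n_\lambda)=(2,1)$ and $(\frac12,32)$ have their vertices on the axes, and the one with $(1,12)$ has its vertices on the diagonals. The pairs of squared lengths $\{2,1\}$, $\{1,1\}$, $\{1,\frac12\}$ and $\{\frac12,\frac12\}$ contribute $384$, $192$, $96$ and $48$, and the other pairs contribute nothing. The total is $720$.

So $\Psi$ is not constant on orthonormal pairs. This completes the proof of Theorem 3. ∎
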